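\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the existence of stable BGK waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Lin showed that small BGK waves of the 1D Vlasov--Poisson system are
spectrally stable near uneven, marginally stable profiles that are flat around
zero velocity. We give a short proof based on one Fredholm determinant. The
determinant is even, vanishes at the origin, and is uniformly close to a
product of Penrose functions with only two zeros. By Rouch\'e's theorem it
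vanishes nowhere else. We also show that the corresponding waves with even
profiles are always unstable, which corrects the criterion of Guo and Lin for
that case.
\end{abstract}

\section{Introduction}

A collisionless electrostatic plasma in one dimension obeys the
Vlasov--Poisson system
\begin{equation}
\partial_t f_s+v\partial_x f_s-s\phi_x\partial_v f_s=0,\qquad
-\phi_{xx}=n_0+\sum_s s\int f_s\,dv. \label{vp}
\end{equation}
For two species, $s=\pm1$ and $n_0=0$. For electrons in a fixed ion background,
$s=-1$ and $n_0=1$. We treat both cases together. The inhomogeneous periodic
steady states of (\ref{vp}) are the waves of Bernstein, Greene and Kruskal
\cite{bgk}. We study those that bifurcate from a neutral homogeneous state
$0\le f_{0,s}\in C^1\cap L^1(\R)$ such that, for some $\delta>0$,
\begin{equation}
f_{0,s}'\text{ is integrable and Lipschitz},\qquad
f_{0,s}'=0\text{ on }[-\delta,\delta]. \label{flat}
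\end{equation}
The wave with a small potential $\beta(x)$ is
\[
f_s^\beta(x,v)=f_{0,s}(u),\qquad u=\sgn(v)\sqrt{(v^2+2s\beta(x))_+},
\]
where $\beta$ solves
\begin{equation}
-\beta_{xx}=h(\beta):=n_0+\sum_s s\int f_s^\beta\,dv. \label{ode}
\end{equation}
Neutrality means $h(0)=0$. Differentiating in $\beta$ and changing variables
from $v$ to $u$ gives
\begin{equation}
h'(\beta)=\sum_s\int\frac{f_{0,s}'(u)}{v_s}\,du,\qquad
v_s=u\sqrt{1-2s\beta/u^2}. \label{hprime}
\end{equation}
Integrals against $f_{0,s}'$ are always taken over $|u|\ge\delta$, so $h$ is
analytic near $0$. Put $f_0=\sum_sf_{0,s}$. The Penrose function and the
bifurcation condition are
\begin{equation}
F(w)=\int\frac{f_0'(u)}{u-w}\,du,\qquad F(0)=\kappa_0^2,\quad\kappa_0>0.
\label{bif}
\end{equation}
Then $h'(0)=\kappa_0^2$, so the origin is a nondegenerate center of
(\ref{ode}), and we have the following classical fact.

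\begin{lemma}
Every nonzero solution of (\ref{ode}) with small initial data is small and
periodic. Its minimal period $2\pi/\kappa$ satisfies $\kappa\to\kappa_0$ as
$\eps=\|\beta\|_\infty\to0$.
\end{lemma}

BGK waves are unstable under perturbations whose period is a multiple of their
own \cite{gs,lin01,lin05}. The first waves known to be stable at their minimal
period were constructed by Guo and Lin \cite{gl}, using flat profiles. Bian,
Grenier, Huang and Pausader \cite{bghp} have since determined the linear
stability of generic small waves with fixed ions, through a singular expansion
that accounts for the trapped particles. Their nondegeneracy assumption
excludes flat profiles. For waves sustained by an inhomogeneous background
charge, see \cite{hm,weder}. We know of no proof of the theorem of \cite{gl}
other than the original one, and our aim is to give a simpler one.

Let $[a,b]\supset[-\delta,\delta]$ be an interval on which $f_0$ is constant.
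Outside this plateau we impose the Penrose condition
\begin{equation}
F(w)<\kappa_0^2\quad\text{at every critical point $w\notin[a,b]$ of }f_0.
\label{penrose}
\end{equation}
A wave is \emph{spectrally stable} if the linearized operator, acting on
perturbations of period $2\pi/\kappa$, has its spectrum in $i\R$. The function
spaces are specified in Section 3.

\begin{theorem}[Uneven profiles]\label{uneven}
Assume (\ref{flat}), (\ref{bif}), (\ref{penrose}) and
\begin{equation}
F'(0)\ne0,\qquad F\ne\kappa_0^2\ \text{ on }[a,b]\setminus\{0\},\qquad
F(a),F(b)<4\kappa_0^2. \label{nondeg}
\end{equation}
Then all sufficiently small BGK waves are spectrally stable, both for two
species and for fixed ions.
\end{theorem}

This contains both parts of \cite[Theorem 2]{gl}. (Our references to \cite{gl}
are to the arXiv text.) There $f_{0,s}(v)=\mu_{s,\pm}(v^2/2)$ for $\pm v>0$,
where $\mu_{s,\pm}(e)$ is flat near $0$ and its first three derivatives are
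$O((1+|e|)^{-\gamma})$ with $\gamma>1$. This implies (\ref{flat}). The plateau
is $[a,b]=[-\sigma,\sigma]$, where we read $\sigma$ as a width in velocity, as
in \cite[Section 6]{gl}.

The conditions on $F$ printed in \cite{gl} imply ours. They differ from ours in
two places, and in both they must be relaxed for any profile to satisfy them.
First, they require $F\neq\kappa_0^2$ at $w=0$ as well, against (\ref{bif}).
Second, they require $F<\kappa_0^2$ at $a$ and $b$, where we require only
$F<4\kappa_0^2$. That would make $0$ a maximum of $F$ on $[a,b]$, against
$F'(0)\ne0$. We use (\ref{penrose}) and (\ref{nondeg}) only to show that the
homogeneous dispersion relations $F(w)=k^2\kappa_0^2$, $k\ge1$, have no root
except a simple one at $w=0$, $k=1$. The original proof needs the same fact
\cite[Lemma 15]{gl}, so ours applies whenever that one does. Section 6 gives
explicit profiles that satisfy all our hypotheses.

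The same formulas settle the even case.

\begin{theorem}[Even profiles]\label{even}
Assume (\ref{flat}), (\ref{bif}) and (\ref{penrose}). If each $f_{0,s}$ is even
and $F''(0)>0$, then the linearized operator at every sufficiently small BGK
wave has a positive eigenvalue.
\end{theorem}

Let $q=\sum_ss\int f_{0,s}'(u)u^{-3}du$. For even profiles,
\cite[Theorem 3]{gl} asserts instability for fixed ions, instability for two
species with $q<0$, and stability for two species with $q>0$. Its hypotheses
need the same relaxation. Theorem \ref{even} then proves the first two
assertions and shows that the third fails. Indeed, the sign of $q$ cannot
decide stability: exchanging the species and replacing $\beta$ by $-\beta$
reverses $q$ and preserves the spectrum.

We close with the idea of the proof and its sources. From \cite{gl} we take the
Fourier expansion along untrapped orbits, the use of a uniform bound for Cauchy
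integrals, the analyticity near zero frequency that flatness provides, and the
plan of setting a count of eigenvalues against the translation mode. The
simplification comes from writing the eigenvalue problem for the electric
field. It becomes an integral equation with the explicit \emph{continuous}
kernel (\ref{kernel}), and the only estimate needed is that this kernel
converges uniformly as $\eps\to0$. Its Fredholm determinant then handles all
frequencies at once. This replaces the Liapunov--Schmidt reduction, the
Hamiltonian factorization, and the Sobolev estimates of
\cite[Lemmas 10, 11 and Proposition 12]{gl}.

Dispersion matrices and determinants are familiar tools in stability theory;
see \cite{ls,glm}. A double zero forced by translation invariance also appears
in the $2\times2$ determinants of \cite{bghp,hmf}. Lemma \ref{count} below is a
variant of Penrose's winding argument \cite{penrose}, and the last step in the
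proof of Theorem \ref{even} is Lin's continuation argument \cite{lin01}.

\section{Stability of Determinants}

Let $\T=\R/2\pi\mathbf Z$ and let $\av{\cdot}$ denote the mean over $\T$. A
kernel $N\in C(\T^2)$ acts by $NE(x)=\av{N(x,\cdot)E}$. Its transpose is
$N^T(x,y)=N(y,x)$, and its Fredholm determinant is
\[
\det(I-N)=\sum_{n\ge0}\frac{(-1)^n}{n!\,(2\pi)^n}
\int_{\T^n}\det[N(x_i,x_j)]_{i,j\le n}\,dx_1\cdots dx_n.
\]
Fredholm's theorem \cite[Chapter 24]{lax} states that $\det(I-N)=0$ if and only
if $NE=E$ for some nonzero $E\in C(\T)$. By Hadamard's inequality the $n$th
term is at most $n^{n/2}\|N\|_\infty^n/n!$ in modulus. Hence the determinant is
an entire function of $N\in C(\T^2)$, Lipschitz on bounded sets. It is
unchanged by transposition. If $N=\sum a_ke^{ik(x-y)}$ with $\sum|a_k|<\infty$,
then $\det(I-N)=\prod(1-a_k)$, by continuity from finite sums.

\begin{lemma}\label{abstract}
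Let $r>0$ and $\Omega=(\C\setminus\R)\cup\{|z|<2r\}$. For small $\eps\ge0$, let
$N_\eps:\Omega\to C(\T^2)$ be holomorphic, and put
$\Delta_\eps(z)=\det(I-N_\eps(z))$. Assume:
\begin{enumerate}
\item[1)] $N_\eps(-z)=N_\eps(z)^T$, and $1$ is an eigenvalue of $N_\eps(0)$ for
$\eps>0$.
\item[2)] $N_0$ is bounded, and $N_\eps\to N_0$ uniformly on $\Omega$.
\item[3)] $\Delta_0$ has two zeros in $|z|<r$, counted with multiplicity, and
is bounded away from zero on the rest of $\Omega$.
\end{enumerate}
Then for small $\eps>0$, $\Delta_\eps$ has no zero in $\Omega\setminus\{0\}$.
\end{lemma}

\begin{proof}
By 2), $\Delta_\eps\to\Delta_0$ uniformly on $\Omega$. By 3), for small $\eps$
we have $|\Delta_\eps-\Delta_0|<|\Delta_0|$ wherever $|z|\ge r$. So
$\Delta_\eps$ has no zero there, and by Rouch\'e's theorem it has exactly two
in $|z|<r$. By 1), $\Delta_\eps$ is even and vanishes at $0$. Both zeros are
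therefore at $0$.
\end{proof}

\section{Linearized Spectra}

From now on we use $\kappa x$ and $\kappa t$ as space and time variables. Then
$x\in\T$, the Vlasov equation is unchanged, and $-\kappa^2\beta''=h(\beta)$.
Write
\[
\Pi E=E-\av E,\qquad D_s=v\partial_x-s\beta'\partial_v,\qquad
\mu_s'=f_{0,s}'(u)/u.
\]
The function $\mu_s'(x,v)$ is integrable on $\T\times\R$ and constant along
particle orbits, and $\partial_vf_s^\beta=v\mu_s'$. Perturbations $g=(g_s)$ lie
in the weighted space
$X=\{g:g_s=\mu_s'\chi_s,\ \chi_s\in L^2(|\mu_s'|\,dx\,dv)\}\subset L^1$.
Everything below holds equally for $X=L^1$. In either space $D=(D_s)$ generates
a group of isometries, so $\lambda+D$ is invertible when $\re\lambda\ne0$.

Let $\phi_g$ be the mean-zero solution of
$-\kappa^2\phi_g''=\Pi\sum_ss\int g_s\,dv$, and put $Bg=(s\mu_s'\phi_g)_s$. The
linearization of (\ref{vp}) is $\partial_tg=\mathcal Ag$, where
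\[
\mathcal A=-D(I-B)
\]
on its natural domain. The operator $B$ is compact, because $g\mapsto\phi_g$ is
bounded into $C^1(\T)$ and hence compact into $C(\T)$.

\begin{lemma}\label{spectra}
Let $\re\lambda\ne0$. Then $\lambda$ is in the spectrum of $\mathcal A$ if and
only if some nonconstant $\phi\in C^1(\T)$ solves
\begin{equation}
-\kappa^2\phi''=\sum_s\int D_s(\lambda+D_s)^{-1}(\mu_s'\phi)\,dv.
\label{potential}
\end{equation}
In that case $\lambda$ is an eigenvalue.
\end{lemma}

\begin{proof}
The operator $T=D(\lambda+D)^{-1}B$ is compact, and
$\lambda-\mathcal A=(\lambda+D)(I-T)$. The two sides have the same domain,
since $B-T=\lambda(\lambda+D)^{-1}B$ maps into the domain of $D$. By the
Fredholm alternative, $\lambda$ is in the spectrum exactly when $g=Tg$ for some
$g\ne0$, and such a $g$ is an eigenfunction. Its potential $\phi_g$ is
nonconstant and solves (\ref{potential}). Here $\Pi$ drops out because
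functions in the range of $D_s$ have integral zero.

Conversely, let $\phi$ be a nonconstant solution. Constants solve
(\ref{potential}), so we may assume $\av\phi=0$. Then
$g_s=sD_s(\lambda+D_s)^{-1}(\mu_s'\phi)$ has $\phi_g=\phi$, and so $g=Tg\ne0$.
\end{proof}

\section{Kernel Reformulation}

Only orbits with $|u|\ge\delta$ contribute to (\ref{potential}), and these are
untrapped. On such an orbit the velocity is $v_s(x,u)$ from (\ref{hprime}).
Define the mean velocity and the angle by
\[
c_s(u)=\av{1/v_s}^{-1},\qquad
\theta_s(x,u)=\int_0^x\frac{c_s(u)}{v_s(x',u)}\,dx'.
\]
We often omit the index $s$. The map $x\mapsto\theta$ is a diffeomorphism of
$\T$, and at fixed $u$ we have $D=v\partial_x=c\,\partial_\theta$. The function
$u/v-1=(1-2s\beta/u^2)^{-1/2}-1$ and its first two $u$-derivatives are
$O(\eps u^{-2})$. Since $c=u/\av{u/v}$ and $\theta_x=(u/v)/\av{u/v}$, it
follows that
\begin{equation}
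|c-u|+|c'-1|+|c''|+|\theta-x|+|\partial_u\theta|\le C\eps\qquad(|u|\ge\delta).
\label{orbits}
\end{equation}
Here and below $C$ depends only on the profiles. We take $\eps$ so small that
$|c|\ge\delta/2$ and $c'\ge1/2$.

Let $\Omega$ be as in Lemma \ref{abstract} with $r=\delta/8$. For $z\in\Omega$
define
\begin{equation}
K_\eps(z;x,y)=\sum_s\sum_{k\ne0}\frac1{k^2}\int
\frac{f_{0,s}'(u)\,e^{ik(\theta_s(x,u)-\theta_s(y,u))}}{c_s(u)-z/k}\,du,
\label{kernel}
\end{equation}
and put $N_\eps(z)=\kappa^{-2}\,\Pi K_\eps(z)\Pi$. On compact subsets of
$\Omega$ the denominators are bounded away from zero, uniformly in $u$ and $k$.
So $K_\eps$ and $N_\eps$ are holomorphic with values in $C(\T^2)$. For $\eps=0$
we have $c=u$, $\theta=x$ and $\kappa=\kappa_0$, whence
\begin{equation}
N_0(z;x,y)=\sum_{k\ne0}\frac{F(z/k)}{k^2\kappa_0^2}\,e^{ik(x-y)}.
\label{N0}
\end{equation}

\begin{lemma}\label{reform}
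(i) If $\re\lambda\ne0$, then $\lambda$ is in the spectrum of $\mathcal A$ if
and only if $1$ is an eigenvalue of $N_\eps(i\lambda)$.

(ii) $N_\eps(-z)=N_\eps(z)^T$ and $N_\eps(0)\beta''=\beta''$.
\end{lemma}

\begin{proof}
Expand $\phi\in C^1(\T)$ on each orbit as $\phi=\sum_k\phi_k(u)e^{ik\theta}$.
Then $\phi_k=\av{\phi\,e^{-ik\theta}\theta_x}$, so that
\[
\phi_0=c\,\av{\phi/v},\qquad ik\phi_k=\av{\phi'e^{-ik\theta}}.
\]
Since $\partial_\theta\phi$ is bounded uniformly in $u$, so is
$\sum_k|\phi_k|$. We may therefore differentiate term by term to get
\begin{equation}
-\partial_x\big(K_\eps(z)\phi'\big)=\sum_s\int\frac{f_{0,s}'(u)}{v}
\sum_{k\ne0}\frac{c}{c-z/k}\,\phi_ke^{ik\theta}\,du. \label{identity}
\end{equation}

(i) Let $z=i\lambda$. The operator $D(\lambda+D)^{-1}$ multiplies
$e^{ik\theta}$ by $ikc/(\lambda+ikc)$. This is $0$ for $k=0$ and $c/(c-z/k)$
otherwise. Also $\mu_s'\,dv=f_{0,s}'(u)\,du/v$. So the right sides of
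(\ref{potential}) and (\ref{identity}) agree. Integrating once, we see that
(\ref{potential}) is equivalent to $\phi'=N_\eps(z)\phi'$. Every fixed point of
$N_\eps(z)$ is continuous with mean zero, hence of the form $\phi'$. Now apply
Lemma \ref{spectra}.

(ii) The first identity follows on replacing $k$ by $-k$ in (\ref{kernel}). At
$z=0$, (\ref{identity}) and (\ref{hprime}) give
\begin{equation}
-\partial_x\big(K_\eps(0)\phi'\big)=h'(\beta)\phi
-\sum_s\int f_{0,s}'(u)\,\frac cv\,\av{\phi/v}\,du. \label{static}
\end{equation}
Take $\phi=\beta'$. Since $\beta'/v=-s\,\partial_xv$ has mean zero, the right
side is $h'(\beta)\beta'=-\kappa^2\beta'''$. Integrating once gives the second
identity.
\end{proof}

To pass to the limit $\eps\to0$ we need one elementary inequality.

\begin{lemma}\label{cauchy}
If $H\in L^1(\R)$ is $L$-Lipschitz and $w\notin\R$, then
\[
\Big|\int\frac{H(c)}{c-w}\,dc\Big|\le7\big(L\|H\|_1\big)^{1/2}.
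\]
\end{lemma}

\begin{proof}
Let $\xi=\re w$ and $\ell>0$. The region $|c-\xi|>\ell$ contributes at most
$\|H\|_1/\ell$. On the rest, writing $H=(H-H(\xi))+H(\xi)$ gives the bound
$2L\ell+\pi|H(\xi)|$. Integrating $|H(c)|\ge(|H(\xi)|-L|c-\xi|)_+$ shows that
$|H(\xi)|^2\le L\|H\|_1$. Choose $\ell=(\|H\|_1/L)^{1/2}$.
\end{proof}

\begin{proposition}\label{limit}
$N_0$ is bounded on $\Omega$, and $N_\eps\to N_0$ in $C(\T^2)$ uniformly on
$\Omega$.
\end{proposition}

\begin{proof}
It suffices to prove this for $K_\eps$, and by continuity we may assume
$z\notin\R$. Fix $s,k,x,y$. The integral in (\ref{kernel}) equals
$\int H_\eps(c)(c-z/k)^{-1}dc$, where
\[
H_\eps(c(u))=\frac{f_{0,s}'(u)}{c'(u)}\,e^{ik(\theta(x,u)-\theta(y,u))}
\qquad(|u|\ge\delta)
\]
and $H_\eps=0$ between $c(-\delta)$ and $c(\delta)$. By (\ref{flat}) and
(\ref{orbits}),
\[
\|H_\eps\|_1=\|f_{0,s}'\|_1,\qquad \operatorname{Lip}H_\eps\le C|k|,\qquad
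\|H_\eps-H_0\|_\infty\le C|k|\eps.
\]
Lemma \ref{cauchy} thus bounds the $k$th term of (\ref{kernel}) by
$C|k|^{-3/2}$, uniformly in $\eps,z,x,y$. This is summable, so it remains to
show that each term converges uniformly. Because $H_\eps$ and $H_0$ have the
same $L^1$ norm, for every $R>0$
\[
\|H_\eps-H_0\|_1\le2\int_{|c|<R}|H_\eps-H_0|+2\int_{|c|>R}|H_0|
\le CR|k|\eps+2\int_{|c|>R}|f_{0,s}'|.
\]
So $\|H_\eps-H_0\|_1\to0$, uniformly in $x$ and $y$. Apply Lemma \ref{cauchy}
to $H_\eps-H_0$.
\end{proof}

\section{Proof of the Theorems}

We begin by counting roots for the homogeneous state. The function $F$ is
holomorphic in the slit plane
$U=\C\setminus\big((-\infty,a]\cup[b,\infty)\big)$. It extends continuously to
each of the half-planes $\pm\im w\ge0$, tends to $0$ at infinity, and satisfies
$\im F(w\pm i0)=\pm\pi f_0'(w)$ for real $w$. For a compactly supported
Lipschitz density this is Plemelj's theorem. The general case follows by
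cutting off $f_0'$ and applying Lemma \ref{cauchy} to the remainder.

\begin{lemma}\label{count}
Assume (\ref{penrose}), and let $t\ge\kappa_0^2$ be different from $F(a)$ and
$F(b)$. Then $F-t$ has no zero on the slits. The number of its zeros in $U$,
with multiplicity, is at most the number of tips $a,b$ at which $F>t$.
\end{lemma}

\begin{proof}
On an edge of a slit, $F$ is real only at critical points of $f_0$. So by
(\ref{penrose}), $t-F$ avoids $(-\infty,0]$ there, except possibly at the tip.
Its principal argument is therefore continuous along the edge. It tends to $0$
at infinity. At the tip it tends to $0$ if $F<t$ there, and to $\pm\pi$ if
$F>t$. Thus the two edges of a slit change the argument by $0$ in the first
case and by at most $2\pi$ in the second. The argument principle gives the
bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uneven}]
We apply Lemma \ref{abstract}. Conditions 1) and 2) are Lemma \ref{reform}(ii)
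and Proposition \ref{limit}. To check 3), note that by (\ref{N0})
\[
\Delta_0(z)=\prod_{k\ne0}\Big(1-\frac{F(z/k)}{k^2\kappa_0^2}\Big).
\]
By (\ref{nondeg}), $F-\kappa_0^2$ changes sign exactly once on $[a,b]$, so it
is positive at exactly one tip. Lemma \ref{count} shows that its only zero is
the simple zero at $0$. For $|k|\ge2$, $F<k^2\kappa_0^2$ at both tips, so
$F-k^2\kappa_0^2$ has no zero. Hence $\Delta_0$ has a double zero at $0$ and no
other. Each factor is continuous and nonzero on the two compact sets
$\{\pm\im z\ge0,\ |z|\ge r\}\cup\{\infty\}$, and the factors are $1+O(k^{-2})$
uniformly. So $\Delta_0$ is bounded away from zero for $|z|\ge r$, which
proves 3).

Thus for small $\eps$ we have $\Delta_\eps(i\lambda)\ne0$ whenever
$\re\lambda\ne0$. By Lemma \ref{reform}(i), the spectrum of $\mathcal A$ lies
in $i\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Put $m_j=\int f_0'(u)u^{-j}du$. Near $0$ we have
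$F(w)=\kappa_0^2+m_3w^2+m_5w^4+\cdots$, with $m_3>0$.

\emph{Step 1. $m_5>0$.} Let $t>\kappa_0^2$ be different from $F(a)$ and $F(b)$.
Each tip at which $F>t$ gives a real zero of $F-t$ between that tip and $0$. By
Lemma \ref{count} there are no other zeros. The image of the upper half-plane
under $F$ is open, so it misses all of $[\kappa_0^2,\infty)$. Therefore
$F-\kappa_0^2$ has a square root $G$ that maps the upper half-plane to itself,
and near $0$
\[
G(w)=\sqrt{m_3}\,w+\frac{m_5}{2\sqrt{m_3}}\,w^3+\cdots
\]
with real coefficients. By Nevanlinna's theorem \cite[Chapter II]{donoghue},
any holomorphic self-map of the upper half-plane has the form
\[
G(w)=\alpha_0+\alpha_1w+\int\Big(\frac1{\xi-w}-\frac{\xi}{1+\xi^2}\Big)d\nu(\xi),
\]
where the measure $\nu\ge0$ vanishes on every open interval on which $G$ has
continuous real boundary values. Our $G$ is bounded and nonconstant, so
$\nu\ne0$. Comparing coefficients of $w^3$ gives
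$m_5=2\sqrt{m_3}\int\xi^{-4}d\nu>0$.

\emph{Step 2. $I-N_\eps(0)$ has a negative direction.} By (\ref{static}) with
$\phi=\beta$,
\begin{align*}
Q&:=\kappa^2\av{\beta'\,(I-N_\eps(0))\beta'}\\
&\phantom{:}=\av{\beta h(\beta)-\beta^2h'(\beta)}
+\sum_s\int f_{0,s}'(u)\,c\,\av{\beta/v}^2\,du.
\end{align*}
Expanding (\ref{hprime}) gives
$h(\beta)=\kappa_0^2\beta+\frac q2\beta^2+\frac{m_5}2\beta^3+O(\beta^4)$. After
a translation, $\beta=\eta\cos x+\tilde\beta$, where $\tilde\beta$ has no first
harmonic. On such functions $\kappa^2\partial_x^2+\kappa_0^2$ has a uniformly
bounded inverse from $L^2$ to $H^2$. The equation
$\kappa^2\beta''+\kappa_0^2\beta=-\frac q2\beta^2+O(\eps^3)$ therefore gives
first $\tilde\beta=O(\eps^2)$ and $|\eta|=\eps+O(\eps^2)$, and then
\[
\tilde\beta=\frac{q\eps^2}{12\kappa_0^2}(\cos2x-3)+o(\eps^2).
\]
Consequently
\begin{gather*}
\av{\beta^3}=-\frac{5q}{16\kappa_0^2}\eps^4+o(\eps^4),\qquad
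\av{\beta^4}=\frac38\eps^4+o(\eps^4),\\
u\av{\beta/v}=\av\beta+\frac{s\av{\beta^2}}{u^2}+O(\eps^3)
=\Big(\frac s{2u^2}-\frac q{4\kappa_0^2}\Big)\eps^2+o(\eps^2),
\end{gather*}
uniformly in $|u|\ge\delta$. Since
$\beta h-\beta^2h'=-\frac q2\beta^3-m_5\beta^4+O(\eps^5)$ and $c=u+O(\eps)$, we
obtain
\[
\lim_{\eps\to0}\frac Q{\eps^4}
=\Big(\frac{5q^2}{32\kappa_0^2}-\frac{3m_5}8\Big)
+\Big(\frac{m_5}4-\frac{3q^2}{16\kappa_0^2}\Big)
=-\frac{m_5}8-\frac{q^2}{32\kappa_0^2}<0.
\]

\emph{Step 3. Continuation.} Fix a small $\eps$, so that $Q<0$. From
(\ref{kernel}), $N_\eps(z)^*=N_\eps(\bar z)$ on $L^2(\T)$. For even profiles,
the substitution $u\to-u$ gives $N_\eps(-z)=N_\eps(z)$. So $N_\eps(i\lambda)$,
$\lambda\ge0$, is a norm-continuous family of compact self-adjoint operators.
The top of the spectrum exceeds $1$ at $\lambda=0$, by Step 2. It tends to $0$
as $\lambda\to\infty$, because the $k$th term of (\ref{kernel}) is at most
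$C\min(|k|^{-3/2},\lambda^{-1})$. Hence it equals $1$ at some $\lambda>0$. By
Lemmas \ref{reform} and \ref{spectra}, this $\lambda$ is an eigenvalue of
$\mathcal A$.
\end{proof}

\section{Examples}

Let $p(u)=e^{-u-1/u}$ for $u>0$ and $p(u)=0$ for $u\le0$. This function is
smooth, and its only critical point in $(0,\infty)$ is its maximum. The
function $\Phi(d)=\int_0^\infty p(u)(u+d)^{-2}du$ is positive, continuous and
strictly decreasing for $d\ge0$. Below, $\alpha>0$ normalizes the mass of $f_0$
to $1$.

\medskip
1. \emph{Stable waves.} For $0<b<1$ put $a=b-1$ and
\[
f_0(u)=\alpha\big[p(2(u-b))+p(a-u)\big].
\]
Take $f_{0,-1}=f_0$ for fixed ions, or $f_{0,\pm1}=f_0/2$ for two species. Both
critical points $w\notin[a,b]$ are global maxima of $f_0$, so at these points
\[
F(w)=\int\frac{f_0(u)-f_0(w)}{(u-w)^2}\,du<0.
\]
On $[a,b]$ we have $F(w)=\alpha[2\Phi(2(b-w))+\Phi(w-a)]$. The values
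\[
F(a)=\alpha[2\Phi(2)+\Phi(0)],\qquad F(b)=\alpha[2\Phi(0)+\Phi(1)]
\]
do not depend on $b$, and $0<F(a)<F(b)<3F(a)$. As $b$ runs from $0$ to $1$,
$F(0)$ moves continuously from the second value to the first. Choose $b$ with
$F(a)<F(0)<F(b)$. Then (\ref{bif}) and (\ref{penrose}) hold, and
$F(b)<4\kappa_0^2$. By Lemma \ref{count}, the zero of $F-\kappa_0^2$ at $0$ is
simple and is the only one. So (\ref{nondeg}) holds, and the small BGK waves
near $f_0$ are spectrally stable.

\medskip
2. \emph{Unstable waves.} Let $f_0(u)=\alpha\,p(|u|-b)$ with $b=-a>0$. On the
plateau $F(w)=\int f_0(u)(u-w)^{-2}du$, so $F(0)>0$ and $F''(0)>0$. Condition
(\ref{penrose}) holds as in the first example, and Theorem \ref{even} applies
with fixed ions. For two species take $f_{0,\pm1}=\frac12(1\pm\chi)f_0$, where
$\chi$ is smooth, even and compactly supported, $|\chi|\le1$ and
$\int\chi f_0=0$. Then $q=3\int\chi f_0u^{-4}du$ can be given either sign, and
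the small waves are unstable in both cases.

\end{document}
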